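# A one-norm proof of long range scattering for the Wave–Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo constructed modified wave operators for the Wave–Schrödinger system in $\mathbb R^{3+1}$, for large wave data and small Schrödinger data, at the $L^2$, $H^1$ and $H^2$ levels. We prove their theorem by one contraction, for one unknown, in one norm. The $H^1$ and $H^2$ statements follow from a single difference-quotient estimate. A short additional argument removes the smallness assumption.

## 1. The theorem

Consider, for complex $u$ and real $A$,
$$i\partial_tu+\tfrac12\Delta u=Au,\qquad \Box A=-|u|^2,\qquad x\in\mathbb R^3. \tag{WS}$$
Write $\omega=(-\Delta)^{1/2}$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\mathbb R^3)}$. The space $H^{k,s}$ has norm $\|\langle x\rangle^sg\|_{H^k}$, and the Fourier transform maps it onto $H^{s,k}$. Put
$$(\mathcal Mg)(t,x)=(it)^{-3/2}e^{i|x|^2/2t}g(t,x/t),\qquad (Gg)(t)=\int_t^\infty\frac{\sin\omega(t-s)}{\omega}\,g(s)\,ds,$$
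so that $\Box Gg=-g$.

Let $(u_+,A_+,\dot A_+)$ be final data, with $A_+,\dot A_+$ real, and let $w=\hat u_+$. Set
$$A_0=\cos(\omega t)A_++\omega^{-1}\sin(\omega t)\dot A_+,\qquad A_1=G(|\mathcal Mw|^2).$$
By scaling, $A_1(t,x)=t^{-1}V(x/t)$ with $V=A_1(1)$. The asymptotic profile of [1] is
$$u_a=\mathcal MW,\qquad W=e^{-iV\log t}w,\qquad A_a=A_0+A_1 .$$

For functions on $I\times\mathbb R^3$, where $I=[T,\infty)$ and $T\ge1$, define
$$\|g\|_{q,r}=\sup_{t\ge T}\,t^{1/2}\|g\|_{L^q([t,\infty),L^r)} .$$
Let $S$ be the space of $v\in C(I,L^2)$ with $\|v\|_S=\|v\|_{\infty,2}+\|v\|_{8/3,4}<\infty$. We use three increasingly strong hypotheses.

* **(H1)** $u_+\in H^{0,2}$; $\ A_+,\omega^{-1}\dot A_+\in L^2$; $\ \nabla^2A_+,\nabla\dot A_+\in L^1$.
* **(H2)** $u_+\in H^{0,3}\cap H^{1,2}$; $\ A_+,\omega^{-1}\dot A_+\in H^1$; $\ \nabla^2A_+,\nabla\dot A_+\in W^{1,1}$.
* **(H3)** (H2) holds and $u_+\in H^{1,3}\cap H^{2,2}$.

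**Theorem.**

1. *Assume (H1). For all large $T$, (WS) has exactly one distributional solution $(u,A)=(u_a+v,A_a+B)$ on $I$ with $v\in S$ and $\|B\|_{4,4}<\infty$. Moreover $\nabla_{t,x}B\in C(I,L^2)$ and $\|\nabla_{t,x}B(t)\|_2\le Ct^{-3/4}$.*
2. *Under (H2), this solution satisfies $\nabla v\in S$.*
3. *Under (H3), it also satisfies $\partial_tv,\ \nabla^2v\in S$.*

This contains all of [1, Proposition 1.1], where $\|w\|_4$ is also assumed small. The class in part 1 is the space $X$ of [1]. Parts 1–3 give membership in its subspaces $X_1$ and $X_2$, together with the estimates (1.17) and (1.18) there. Uniqueness in those subspaces follows from uniqueness in $X$.

### Previous results

The direct method, which solves for $(u-u_a,A-A_a)$, is due to Ozawa [9] and was applied to (WS) by Shimomura [12]. The simplest proof I know of the theorem of Ginibre and Velo is their own [1], which they review in [2].

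Large Schrödinger data were treated in [3] by a considerably longer phase–amplitude method, under different hypotheses and with more elaborate profiles. See also [4], which follows Nakanishi [8]. The review [2] describes the direct method as intrinsically restricted to small Schrödinger data.

### What is new

We take as unknown the *source* $f=(i\partial_t+\frac12\Delta-A_a)v$, and we obtain regularity from translation invariance. This removes most of the construction in [1].

| In [1] | Here |
|---|---|
| Linear theory for the unbounded potential $A_a+B$, in $L^2$, $H^1$ and $H^2$ | One fixed bounded potential, in $L^2$ only |
| Solutions with data at a finite time $t_0$, then a limit and a compactness argument | An absolutely convergent integral |
| Three constructions, with three, six and seven coupled bounds | One contraction in one norm, and one difference-quotient estimate |

Sections 2–4 prove the theorem of [1]. Section 5 is needed only to remove the smallness of $\|w\|_4$. To my knowledge that extension is new for these hypotheses and this profile.

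Several ideas are borrowed. The profile, the Lebesgue exponents and the use of the reality of $A_a$ come from [1]. Difference quotients are Nirenberg's classical device, and recovering $\Delta v$ from $\partial_tv$ is Kato's [5]. Precedents for Section 5 are given there.

## 2. Classical estimates and the profile

Implicit constants may depend on the data, but not on $t$ or $T$. We use two Strichartz estimates [7, 14], with absolute constants:
$$\|e^{it\Delta/2}\phi\|_{L^{8/3}(\mathbb R,L^4)}\le C\|\phi\|_2,\qquad \|Gg\|_{L^4([t,\infty)\times\mathbb R^3)}\le C\|g\|_{L^{4/3}([t,\infty)\times\mathbb R^3)}. \tag{1}$$
We apply $G$ only to $g\in L^1(I,L^2)$. Then $Gg\in C(I,L^6)$, $\nabla_{t,x}Gg\in C(I,L^2)$, and
$$\|Gg(t)\|_6+\|\nabla_{t,x}Gg(t)\|_2\lesssim\int_t^\infty\|g(s)\|_2\,ds. \tag{2}$$
Plancherel's theorem and Kirchhoff's formula give the standard bounds [13]
$$\|A_0(t)\|_2\le\|A_+\|_2+\|\omega^{-1}\dot A_+\|_2,\qquad \|A_0(t)\|_\infty\le \frac Ct\big(\|\nabla^2A_+\|_1+\|\nabla\dot A_+\|_1\big). \tag{3}$$
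Under (H2), these apply also to the free waves $\nabla_{t,x}A_0$.

Define
$$L=i\partial_t+\tfrac12\Delta-A_a,\qquad R=Lu_a .$$
Direct differentiation gives
$$L\mathcal M=\mathcal M\Big(i\partial_t+\frac{\Delta}{2t^2}-\frac Vt\Big)-A_0\mathcal M,\qquad\text{hence}\qquad R=\mathcal M\frac{\Delta W}{2t^2}-A_0u_a. \tag{4}$$

**Lemma 1.** *Under (H1), for $t\ge1$ and $2\le r\le\infty$,*
$$\|u_a\|_r=\|w\|_r\,t^{3/r-3/2},\qquad \|A_a\|_\infty\lesssim t^{-1},\qquad \|R\|_2\lesssim t^{-3/2}. \tag{5}$$
*Multiplication by $A_a(t)$ is strongly continuous on $L^2$, and $u_a,R$ are continuous in $L^2$. For $\partial=\partial_j$ under (H2), and for $\partial=\partial_t$ under (H3),*
$$\|\partial u_a\|_r\lesssim t^{3/r-3/2},\qquad \|\partial A_a\|_\infty\lesssim t^{-1},\qquad \|\partial R\|_2\lesssim t^{-3/2}. \tag{6}$$

*Proof.* Since $w$ lies in the algebra $H^2\subset L^\infty$, we have $\||\mathcal Mw|^2\|_{H^2}\lesssim t^{-3/2}$. By (2), $V\in L^6$ and $\nabla_{t,x}A_1(1)\in H^2$, so both are bounded. Homogeneity gives $\|A_1\|_\infty\lesssim t^{-1}$ and $\|\nabla_{t,x}A_1\|_\infty\lesssim t^{-2}$. With (3), this proves the bounds on $A_a$ and $\partial A_a$. Both $A_0$ and $A_1$ are bounded, and continuous in time with values in $L^2_{\rm loc}$. They are therefore strongly continuous multipliers on $L^2$.

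Multiplication by $\nabla V\in H^2$ is bounded on $L^2$, $H^1$ and $H^2$. By the Leibniz rule and induction on $k\le3$, multiplication by $V$ is bounded on $H^k$, and multiplication by $e^{-iV\log t}$ has norm $\lesssim(1+\log t)^k$. Thus $W\in C^1([1,\infty),H^2)$ and
$$\|W\|_{H^{k,s}}+\|t\partial_tW\|_{H^{k,s}}\lesssim t^{1/2}\|w\|_{H^{k,s}}\qquad(k=2,3). \tag{7}$$
Now (5) and the continuity of $u_a,R$ follow from (3), (4) and $\|\mathcal Mg\|_r=t^{3/r-3/2}\|g\|_r$.

For the derivatives, we have $\partial\mathcal M=\mathcal M(ip+t^{-1}Z)$, where
$$(p,Z)=(x_j,\ \partial_j)\ \text{ if }\partial=\partial_j,\qquad (p,Z)=\big(-\tfrac12|x|^2,\ t\partial_t-x\cdot\nabla-\tfrac32\big)\ \text{ if }\partial=\partial_t .$$
In the first case $w\in H^3\cap H^{2,1}$, and in the second $w\in H^{3,1}\cap H^{2,2}$. In both cases $|pW|=|pw|\in L^2\cap L^\infty$, and (7) gives
$$\|ZW\|_{H^2}+\|p\Delta W\|_2+\|Z\Delta W\|_2\lesssim t^{1/2}.$$
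This bounds $\partial u_a$ and $\partial\mathcal M(\Delta W/2t^2)$ as required. Finally,
$$\|\partial(A_0u_a)\|_2\le\|\partial A_0\|_2\|u_a\|_\infty+\|A_0\|_2\|\partial u_a\|_\infty\lesssim t^{-3/2}.\qquad\blacksquare$$

## 3. Proof of part 1

Let $N$ be the real Banach space of complex-valued $f$ with
$$\|f\|_N=\|f\|_{1,2}=\sup_{t\ge T}\,t^{1/2}\int_t^\infty\|f(s)\|_2\,ds<\infty .$$
Since $\sum_{j\ge0}2^{-j/2}<4$, replacing $[t,\infty)$ by $[t,2t]$ in the definition of $\|\cdot\|_{q,r}$ changes that norm by a factor of at most $4$.

### Solving for $v$

**Lemma 2.** *For $f\in N$ there is a unique $v=\Gamma f\in C(I,L^2)$ with $Lv=f$ and $\|v(t)\|_2\to0$. It satisfies*
$$\|\Gamma f\|_{\infty,2}\le\|f\|_N,\qquad \|\Gamma f\|_S\lesssim\|f\|_N .$$

*Proof.* For $y=e^{-it\Delta/2}v$, the equation reads
$$iy'=H(t)y+e^{-it\Delta/2}f,\qquad H(t)=e^{-it\Delta/2}A_a(t)e^{it\Delta/2}.$$
The operator $H(t)$ is bounded, self-adjoint and strongly continuous. This linear ODE therefore has a unitary propagator $P(t,s)$, given by the Dyson series [10, Theorem X.69]. Its only solution tending to zero is
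$$y(t)=i\int_t^\infty P(t,s)e^{-is\Delta/2}f(s)\,ds,$$
which gives the first bound. Duhamel's formula for the free equation, (1) and Minkowski's inequality give
$$\|v\|_{L^{8/3}([t,2t],L^4)}\lesssim\|v(t)\|_2+\int_t^{2t}\|A_av+f\|_2\,ds\lesssim t^{-1/2}\|f\|_N.\qquad\blacksquare$$

### Product estimates

Put
$$\mathcal B(h,v)=G\operatorname{Re}(\bar hv),\qquad [h]=\sup_{t\ge T}\|h\|_{L^{4/3}([t,2t],L^4)}.$$
In every use, $v\in S$ and $h$ is the sum of an element of $S$ and a function of size $O(t^{-3/2})$ in $L^\infty$. Hölder's inequality then gives $\int_t^{2t}\|hv\|_2\,ds=O(t^{1/4}t^{-1}+t^{-1})$, so
$$\int_t^\infty\|hv\|_2\,ds=O(t^{-3/4}). \tag{8}$$
In particular $\mathcal B(h,v)$ is well defined.

Hölder's inequality on $[t,2t]$ and (1) give, with an absolute constant $C_0$,
$$\|hb\|_N\le4[h]\,\|b\|_{4,4},\qquad \|\mathcal B(h,v)\|_{4,4}\le C_0[h]\,\|v\|_{\infty,2}. \tag{9}$$
By (5) and Hölder's inequality in time,
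$$[u_a]\le\|w\|_4,\qquad [v]\le\sup_{t\ge T}\,t^{3/8}\|v\|_{L^{8/3}([t,2t],L^4)}\le T^{-1/8}\|v\|_S. \tag{10}$$

### Existence

Since $\Box A_a=-|u_a|^2$, the system (WS) is equivalent to
$$Lv=(u_a+v)B-R,\qquad \Box B=-\operatorname{Re}\big((2\bar u_a+\bar v)v\big). \tag{11}$$
Given $f\in N$, set $v=\Gamma f$ and $B=\mathcal B(2u_a+v,v)$. The second equation of (11) then holds. The first becomes
$$(1-K)f=E(f)-R, \tag{12}$$
where
$$Kf=2u_a\,\mathcal B(u_a,\Gamma f),\qquad E(f)=2v\,\mathcal B(u_a,v)+u_a\,\mathcal B(v,v)+v\,\mathcal B(v,v).$$

The operator $K$ is real-linear on $N$. By (9), (10) and the first bound of Lemma 2, $\|K\|\le8C_0\|w\|_4^2$. Hence, if $\|w\|_4$ is smaller than an absolute constant,
$$1-K\ \text{ is invertible on }N\text{ and }\ \|(1-K)^{-1}\|\lesssim1\quad\text{for all large }T. \tag{$*$}$$
This is the only use of smallness. Section 5 proves $(*)$ without it.

Each term of $E$ has the form $h_1\mathcal B(h_2,v)$ with at least one of $h_1,h_2$ equal to $v$. By (10), that factor gains $T^{-1/8}$. Trilinearity and (9) therefore give
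$$\|E(f_1)-E(f_2)\|_N\le C_mT^{-1/8}\|f_1-f_2\|_N\qquad\text{if }\|f_1\|_N,\|f_2\|_N\le m .$$
So for each $m$, and all sufficiently large $T$, the map
$$\Phi(f)=(1-K)^{-1}(E(f)-R)$$
is $\frac12$-Lipschitz on the closed ball of radius $m$.

By (5), $\|\Phi(0)\|_N\le m_0$ for some $m_0>0$ independent of $T$. Take $m=3m_0$. For large $T$, the map $\Phi$ sends this ball into itself and has a fixed point, which satisfies $\|f\|_N\le2m_0$. The corresponding pair $(v,B)$ solves (11), and
$$\|v\|_S+\|B\|_{4,4}\lesssim1 .$$
The assertions about $\nabla_{t,x}B$ follow from (2) and (8). These also give
$$B\in C(I,L^6),\qquad \|B(t)\|_6\lesssim t^{-3/4}. \tag{13}$$

### Uniqueness

We first check that a free wave $b$ with $\|b\|_{4,4}<\infty$ vanishes, a point left implicit in [1]. Let $\phi\in C_c^\infty((T,\infty)\times\mathbb R^3)$, and let
$$\psi(t,x)=\int\frac{\phi(t-|x-y|,y)}{4\pi|x-y|}\,dy$$
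be the retarded solution of $\Box\psi=\phi$. For large $t$, it is supported where $|x|=t+O(1)$, and $|\psi|+|\partial_t\psi|=O(t^{-1})$. Take a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $n$, the function $\Box(\chi(t/n)\psi)-\phi$ is $O(n^{-2})$ and is supported in a subset of $\{t\ge n\}$ of measure $O(n^3)$. Testing $\Box b=0$ against $\chi(t/n)\psi$ gives
$$\iint b\phi=O(n^{-1/2}\,n^{-2}\,n^{9/4})\longrightarrow0 .$$

Now let $(v',B')$ be any solution in the class of part 1. By the preceding paragraph, $B'=\mathcal B(2u_a+v',v')$. By (9) and (11), $f'=Lv'$ belongs to $N$. Hence $v'=\Gamma f'$, and $f'$ solves (12).

Equation (12) involves only future times, so it restricts to $[T',\infty)$ for every $T'\ge T$. For large $T'$, the map $\Phi$ is $\frac12$-Lipschitz on a ball containing both restrictions, so $f'=f$ on $[T',\infty)$. Let $T_*\ge T$ be the least time with this property. The continuous function $t^{1/2}\int_t^\infty\|f'\|_2\,ds$ is at most $2m_0$ for $t\ge T_*$. If $T_*>T$, it is at most $3m_0$ on a larger half-line, and the Lipschitz bound forces $f'=f$ there too. Thus $T_*=T$. $\blacksquare$

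## 4. Proof of parts 2 and 3

Let $\partial=\partial_j$ under (H2), or $\partial=\partial_t$ under (H3). We show in both cases that $\partial v\in S$.

Let $\tau$ replace the corresponding variable by itself plus $\varepsilon>0$, and put $\delta=(\tau-1)/\varepsilon$. The translation $\tau$ commutes with $G$ and does not increase the norms $\|\cdot\|_{q,r}$. The quotients $\delta u_a,\delta A_a,\delta R$ are averages of translates of $\partial u_a,\partial A_a,\partial R$. They therefore obey the bounds (6) uniformly in $\varepsilon$.

For fixed $\varepsilon$, the function
$$g=L\,\delta v=\delta f+(\delta A_a)\tau v$$
belongs to $N$, so $\delta v=\Gamma g$. Apply the rule $\delta(h_1h_2)=(\delta h_1)\tau h_2+h_1\delta h_2$ to $B=\mathcal B(2u_a+v,v)$ and to $f=(u_a+v)B-R$. This gives
$$\delta B=2\mathcal B(u_a,\delta v)+b,\qquad b=\mathcal B(v,\delta v)+\mathcal B(2\delta u_a+\delta v,\tau v),$$
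$$(1-K)g=u_ab+v\,\delta B+(\delta u_a+\delta v)\tau B+(\delta A_a)\tau v-\delta R .$$
By (9), (10) and Lemma 2,
$$\|b\|_{4,4}\le C'+CT^{-1/8}\|g\|_N,\qquad \|\delta B\|_{4,4}\le C'+C\|g\|_N .$$
The same estimates and $(*)$ then give
$$\|g\|_N\le C'+CT^{-1/8}\|g\|_N .$$
Here $C$ and $C'$ are independent of $\varepsilon$ and $T$, and $C$ depends only on the norms in (H1). Take $T$ so large that $CT^{-1/8}\le\frac12$. Then $\|g\|_N$, $\|\delta v\|_S$ and $\|\delta B\|_{4,4}$ are bounded uniformly in $\varepsilon$. Letting $\varepsilon\to0$ gives
$$\|\partial v\|_{\infty,2}+\|\partial v\|_{8/3,4}+\|\partial B\|_{4,4}<\infty .$$

For continuity in time, write the equation as
$$(i\partial_t+\tfrac12\Delta)v=F,\qquad F=A_av+Bu-R .$$
By the Leibniz rule, Lemma 1 and (9), we have $\partial F\in N$. Hence $e^{-it\Delta/2}\partial v$ has its time derivative in $L^1(I,L^2)$, and so it is continuous in $L^2$. Thus $\partial v\in S$. This proves part 2 and the assertion on $\partial_tv$ in part 3.

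It remains to treat $\frac12\Delta v=F-i\partial_tv$ under (H3). By part 2 and Lemma 1, $u\in C(I,L^3)$ and $\|u\|_3\lesssim t^{-1/2}$. With (13), this gives $F\in C(I,L^2)$ and $\|F\|_2\lesssim t^{-5/4}$. Hence $\|v\|_{H^2}\lesssim t^{-1/2}$, and Sobolev's inequality yields
$$\|F\|_4\lesssim\|A_a\|_\infty\|v\|_4+\|B\|_6\|u\|_{12}+\|R\|_{H^1}\lesssim t^{-5/4}.$$
So $F\in S$, and therefore $\Delta v\in S$. The Riesz transforms are bounded on $L^2$ and $L^4$, so $\nabla^2v\in S$. $\blacksquare$

This completes the proof of the theorem of Ginibre and Velo.

## 5. Removing the smallness assumption

For large $w$, our bound on $\|K\|$ is no longer small, but $K^2$ is small. The reason is that $Kf$ is a real multiple of $u_a$. To leading order, such a source changes the phase of $u_a$ and leaves the density unchanged, and the wave equation sees only the density.

For the nonlinear Schrödinger equation, large final data were treated through the linearization by Kawamoto and Mizutani [6] and by Shen and Wu [11]. The latter exploit a similar nilpotent structure, which they trace to Banica and Vega. Time-dependent frequency splitting appears in [3], and estimates of the density in negative Sobolev norms appear in [4, 8].

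**Lemma 3.** *Under (H1), $\|K^2\|\lesssim T^{-1/8}$.*

Since $(1-K)^{-1}=(1+K)(1-K^2)^{-1}$, this proves $(*)$, and hence the Theorem, for data of any size.

*Proof.* Let $\|f\|_N\le1$. Then $Kf=bu_a$ with $b$ real. Put $v=\Gamma Kf=\mathcal Mz$, so that
$$\|z(t)\|_2\lesssim t^{-1/2},\qquad K^2f=2u_a\,\mathcal B(u_a,v).$$
Write $\tilde b(t,x)=b(t,tx)$ and $\tilde A_0(t,x)=A_0(t,tx)$. By (4),
$$i\partial_tz=-\frac{\Delta z}{2t^2}+\frac Vt\,z+\tilde A_0z+\tilde bW,\qquad i\partial_tW=\frac Vt\,W .$$
Thus $z$ is locally absolutely continuous in $H^{-2}$, while $W$ is $C^1$ in $H^2$. Multiplication $H^2\times H^{-2}\to H^{-2}$ is continuous, by duality from the algebra property of $H^2$. We may therefore differentiate $\sigma=\operatorname{Re}(\overline Wz)$ in $H^{-2}$. The terms containing $V$ cancel, and $\operatorname{Im}(\tilde b|W|^2)=0$. What remains is
$$\partial_t\sigma=\operatorname{Im}\Big(\tilde A_0\overline Wz-\frac{\overline W\Delta z}{2t^2}\Big).$$
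Use $L^1\subset H^{-2}$, the identity $\|\tilde A_0\|_2=t^{-3/2}\|A_0\|_2$, and (7):
$$\|\partial_t\sigma\|_{H^{-2}}\lesssim\big(t^{-3/2}\|w\|_\infty+t^{-2}\|W\|_{H^2}\big)\|z\|_2\lesssim t^{-2}.$$
Also, since $L^{6/5}\subset\dot H^{-1}$,
$$\|\sigma\|_2+\|\omega^{-1}\sigma\|_2\lesssim(\|w\|_\infty+\|w\|_3)\|z\|_2\lesssim t^{-1/2}.$$
In particular $\sigma(t)\to0$, and integration from infinity gives $\|\sigma\|_{H^{-2}}\lesssim t^{-1}$.

For $\Lambda\ge1$ we have
$$|\xi|^{-1/2}\le\Lambda^{-1/2}(1+|\xi|^{-1})+2\Lambda^{3/2}\langle\xi\rangle^{-2}.$$
Indeed, the last term suffices when $\Lambda^{-1}\le|\xi|\le\Lambda$, and the first suffices otherwise. Taking $\Lambda=t^{1/4}$ gives $\|\omega^{-1/2}\sigma\|_2\lesssim t^{-5/8}$.

Finally, $\operatorname{Re}(\bar u_av)(s,x)=s^{-3}\sigma(s,x/s)$. The embedding $\dot H^{1/2}\subset L^3$ and scaling give
$$\|\mathcal B(u_a,v)(t)\|_3\lesssim\int_t^\infty\|\omega^{-1/2}\operatorname{Re}(\bar u_av)\|_2\,ds=\int_t^\infty\|\omega^{-1/2}\sigma(s)\|_2\,\frac{ds}s\lesssim t^{-5/8}.$$
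Since $\|u_a\|_6\lesssim t^{-1}$, we obtain $\|K^2f(t)\|_2\lesssim t^{-13/8}$. Hence $\|K^2f\|_N\lesssim T^{-1/8}$. $\blacksquare$
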